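\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage[hidelinks,unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\Hh}{\mathcal H^h}
\newcommand{\Ik}{\mathcal I_k}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Hausdorff measures, convolution powers\protect\\ and bounded Fourier partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
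\maketitle

\begin{abstract}
We determine how singular a measure on the circle can be, in the scale of
Hausdorff measures, when its symmetric Fourier partial sums are bounded in
$L^1$. We also determine how much regularity is gained by convolving such
measures. For an arbitrary gauge $h$, a convolution of $k$ of them can charge
a set of zero $h$-measure if and only if an explicit integral, depending on $h$
and $k$, diverges. In particular, a subgroup of Hausdorff dimension zero can
carry a probability measure with bounded partial sums, and the gauges for which
such a subgroup can be null are characterized. We also prove the optimal
quantitative form of Helson's theorem: the $n$th largest Fourier coefficient
is $O(1/\log n)$. Finally, in the original setting of Steinhaus, we construct
a measure of dimension less than one all of whose partial sums are positive.
\end{abstract}

\section{Introduction}\label{sec:intro}

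Let $\T=\mathbb R/\Z$ and $e(x)=\exp(2\pi ix)$. For a finite complex Borel
measure $\mu$ on $\T$, put
\[
  S_N\mu(x)=\sum_{|n|\le N}\widehat\mu(n)e(nx),
  \qquad \|\mu\|_b=\sup_{N\ge0}\|S_N\mu\|_1,
\]
and let $M_b(\T)$ be the space of measures with $\|\mu\|_b<\infty$. This class
arose from a conjecture of Steinhaus, according to which a trigonometric series
with nonnegative partial sums has coefficients tending to zero. Helson
\cite{Helson} proved that $\widehat\mu(n)\to0$ for every $\mu\in M_b(\T)$, and
asked whether such a measure must be absolutely continuous. Weiss \cite{Weiss}
found a singular example. Singular measures with positive partial sums were
constructed by Katznelson \cite{Katznelson}, and later by Brown and Hewitt
\cite{BrownHewitt}, Belov \cite{Belov1996} and Kahane \cite{Kahane}.

These examples leave open the problem behind Helson's question: what regularity
does the condition $\|\mu\|_b<\infty$ impose? Olofsson \cite{Olofsson} showed
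that it imposes some. Measures on sufficiently thin Cantor sets have large
partial sums, and a mild restriction on the growth of the partial sums forces
nontrivial null sets. Andersson considered regularity after convolution. He
found that the examples of Weiss, Katznelson and Brown--Hewitt have convolution
squares in $L^2$, and asked whether regularization can be delayed or can fail
altogether; we follow the account of his work in \cite[Section~1]{Ohrysko}.
Ohrysko \cite{Ohrysko} recently showed that it can fail, by constructing a
probability measure in $M_b(\T)$ with mutually singular convolution powers.

Our main theorem shows that convolution nevertheless has a smoothing effect
throughout $M_b(\T)$, and gives its exact size. A \emph{gauge} is a
nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(r)\to0$ as $r\to0$.
We write $\Hh$ for the associated Hausdorff measure, defined through covers by
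arcs. For an integer $k\ge1$, set
\begin{equation}\label{eq:integral}
  \delta(r)=\min\left\{1,\frac{\log^+(1/h(r))}{\log(1/r)}\right\},
  \qquad
  \Ik(h)=\int_0^{1/2}\frac{\delta(r)^k}{r\log(1/r)}\,dr.
\end{equation}

\begin{theorem}\label{thm:main}
Let $h$ be a gauge.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Ik(h)<\infty$ and $\mu_1,\ldots,\mu_k\in M_b(\T)$, then
$|\mu_1|*\cdots*|\mu_k|$ vanishes on every Borel set of $\sigma$-finite
$\Hh$-measure.
\item There is a probability measure $\mu$, with $\|\mu\|_b$ at most an
absolute constant, whose compact support $E$ satisfies
\[
  \Hh(\underbrace{\pm E\pm\cdots\pm E}_{k\text{ terms}})=0
\]
for all choices of signs and every $k$ such that $\Ik(h)=\infty$.
\end{enumerate}
\end{theorem}

No doubling or other regularity of $h$ is assumed. As an illustration, let
\[
  h(r)=r^{(\log\log(1/r))^{-\alpha}}
\]
for small $r$, where $\alpha>0$. Then the $k$th power of a nonzero measure in
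$M_b(\T)$ can be carried by an $\Hh$-null set exactly when $k\le1/\alpha$. Thus
each additional convolution factor strictly enlarges the class of sets that
must be null. Considering all $k$ at once gives a criterion for subgroups.

\begin{corollary}\label{cor:group}
There is a Borel subgroup of $\T$ which has zero $\Hh$-measure and carries a
nonzero measure in $M_b(\T)$ if and only if $\Ik(h)=\infty$ for every $k$.
In particular, some $\sigma$-compact subgroup of Hausdorff dimension zero
carries a probability measure in $M_b(\T)$.
\end{corollary}

The building blocks of the construction also realize every finite
regularization threshold. This part of Andersson's question is not treated in
\cite{Ohrysko}.

\begin{corollary}\label{cor:threshold}
For every $k\ge1$ there is a probability measure $\mu\in M_b(\T)$ such that
$\mu^{*k}$ is singular and $\mu^{*(k+1)}\in L^2(\T)$.
\end{corollary}

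Our second theorem gives the exact restriction on the decreasing rearrangement
$c_1^*\ge c_2^*\ge\cdots$ of the numbers $|\widehat\mu(n)|$, $n\in\Z$.
Quantitative forms of Helson's theorem are due to Pigno and Smith and to
Fournier; see \cite[Section~1]{Ohrysko}. We know of no earlier proof of the
optimal rate for an arbitrary arrangement of the large coefficients.

\begin{theorem}\label{thm:coeff}
There is an absolute constant $C$ such that every $\mu\in M_b(\T)$ satisfies
\[
  c_n^*\le\frac{C\|\mu\|_b}{\log(n+1)}\qquad(n\ge1).
\]
The order $1/\log(n+1)$ is attained by a probability measure in $M_b(\T)$.
\end{theorem}

The third theorem concerns the positivity hypothesis of Steinhaus. It excludes
measures of dimension zero (Remark~\ref{rem:Frostman}), but it does not force
dimension one.

\begin{theorem}\label{thm:positive}
There is a probability measure $\mu$, carried by a Borel set of packing (and
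hence Hausdorff) dimension less than one, such that $S_N\mu(x)>0$ for all
$N\ge0$ and $x\in\T$.
\end{theorem}

Several ingredients of the proofs are known. Random Cantor martingales are a
standard source of Fourier decay; see \cite{LabaPramanik,ShmerkinSuomala}.
The idea of giving a concentrated block a weight inversely proportional to the
size of its partial sums is taken from the diluted blocks of \cite{Ohrysko}.
The proof of Theorem~\ref{thm:coeff} follows Helson in shifting the cut-off
frequency to the origin, but uses $H^1$--BMO duality where he uses the theorem
of F.~and M.~Riesz. Theorem~\ref{thm:positive} uses a product of flat
polynomials, as in \cite{Katznelson,Kahane}. There each factor is made long
enough to offset the ratio between the Wiener norm and the minimum of the
preceding product. We adapt the signs of each factor to the local size of that
product, so that the degrees need only grow geometrically.

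Section~\ref{sec:estimates} proves Theorem~\ref{thm:main}(i). Its main estimate
says that the mass which stays isolated through $L$ consecutive dyadic scales
is $O(\|\mu\|_b/L)$. Section~\ref{sec:construction} proves part (ii). We build
Cantor measures which branch once in $L$ scales and have partial sums of size
$O(L)$, and then average over the schedule of branching. Sections
\ref{sec:coeff} and \ref{sec:positive} contain the proofs of Theorems
\ref{thm:coeff} and \ref{thm:positive}. The corollaries are deduced in
Section~\ref{sec:consequences}.

We write $|x|$ for the distance from $x\in\T$ to $0$, and $B(x,r)$ for the
closed ball. The Dirichlet and Fej\'er kernels of degree $N$ are $D_N$ and
$F_N$. The total variation norm satisfies $\|\mu\|\le\|\mu\|_b$, because
$S_N\mu\to\mu$ weak-$*$ for $\mu\in M_b(\T)$. Since $D_N$ is real, taking real
or imaginary parts does not increase $\|\cdot\|_b$. The letters $c$ and $C$
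denote positive constants, which are absolute unless a dependence is indicated.
Finally, put
\[
  r_j=2^{-2^j},\qquad\delta_j=\delta(r_j).
\]
On $[r_{j+1},r_j]$ we have $\delta_j/2\le\delta(r)\le2\delta_{j+1}$. Therefore
\begin{equation}\label{eq:series}
  \Ik(h)<\infty\quad\Longleftrightarrow\quad\sum_j\delta_j^k<\infty.
\end{equation}

\section{Analytic estimates and convolution smoothing}\label{sec:estimates}

We begin with an average of the partial sums at $y+u$ which detects the mass
near $y$. For $0<\eps\le u\le1/4$, put $\rho=1-\eps$ and
\[
  K_{\eps,u}(t)=\eps\sum_{N\ge0}\rho^N\sin\bigl((2N+1)\pi u\bigr)D_N(t),
  \qquad p_\eps(t)=\frac{\eps^2}{\eps^2+|t|^2}.
\]

\begin{lemma}[A positive kernel]\label{lem:kernel}
For all $t\in\T$,
\[
  0\le K_{\eps,u}(t)\le\frac Cu\bigl(p_\eps(t-u)+p_\eps(t+u)\bigr).
\]
Moreover, $K_{\eps,u}(t)\ge c/u$ when $|t-u|\le\eps$.
\end{lemma}

\begin{proof}
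Let $\Delta(s)=\eps^2+4\rho\sin^2\pi s$. Summing a geometric series gives
\[
  \sum_{N\ge0}\rho^N\cos\bigl((2N+1)\pi s\bigr)=\frac{\eps\cos\pi s}{\Delta(s)}.
\]
Apply this with $s=t\pm u$ and use $D_N(t)=\sin((2N+1)\pi t)/\sin\pi t$. We
obtain
\[
  K_{\eps,u}(t)=\eps^2\sin(\pi u)\,
  \frac{\eps^2+4\rho(\cos^2\pi u+\cos^2\pi t)}{\Delta(t-u)\Delta(t+u)}
  \asymp\frac{\eps^2u}{(\eps^2+|t-u|^2)(\eps^2+|t+u|^2)}.
\]
One of the distances $|t\pm u|$ is at least $u$, which gives the upper bound.
If $|t-u|\le\eps$, then $|t+u|\le3u$, which gives the lower bound.
\end{proof}

Let $\mu=\mu^+-\mu^-$ be the Jordan decomposition of a real measure in
$M_b(\T)$, and put
\[
  \Lambda_\eps=\eps\sum_{N\ge0}\rho^N|S_N\mu|.
\]
Then $\|\Lambda_\eps\|_1\le\|\mu\|_b$ and $K_{\eps,u}*\mu\le\Lambda_\eps$.
Evaluating the last inequality at $y+u$ and using Lemma~\ref{lem:kernel}, we get
\begin{equation}\label{eq:basic}
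  \frac cu\,\mu^+(B(y,\eps))\le\Lambda_\eps(y+u)
  +\frac Cu\int\bigl(p_\eps(y-z)+p_\eps(y+2u-z)\bigr)\,d\mu^-(z).
\end{equation}

\begin{lemma}[Isolated mass]\label{lem:isolated}
There is an absolute constant $\eta>0$ with the following property. Let
$\mu\in M_b(\T)$ be real, let $L\ge2$, and let $U=2^L\eps\le1/2$. The set $F$
of points $y$ such that
\[
  \mu^+(B(y,U))\le2\mu^+(B(y,\eps)),\qquad
  \mu^-(B(y,U))\le\eta\,\mu^+(B(y,U))
\]
satisfies $\mu^+(F)\le C\|\mu\|_b/L$.
\end{lemma}

\begin{proof}
Choose a maximal subset $\{y_l\}$ of $F$ with mutual distances greater than
$U$, and put $a=\sum_l\mu^+(B(y_l,\eps))$. The balls $B(y_l,U)$ cover $F$, so
$\mu^+(F)\le2a$.

We put $y=y_l$ in \eqref{eq:basic}, integrate over $\eps\le u\le U/2$, and sum
over $l$. The integral of $1/u$ is $L'=(L-1)\log2$. The arcs $y_l+[0,U]$ are
disjoint. Hence the terms containing $\Lambda_\eps$ contribute at most
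$\|\mu\|_b$, and for every $z$,
\[
  \sum_l\int_\eps^{U/2}p_\eps(y_l+2u-z)\,\frac{du}u
  \le\frac1{2\eps}\int_\T p_\eps\le C.
\]
For fixed $z$, the sum of $p_\eps(y_l-z)$ over those $l$ with $|y_l-z|>U$ is at
most $C4^{-L}$. Consequently
\[
  \sum_l\int p_\eps(y_l-z)\,d\mu^-(z)
  \le\sum_l\mu^-(B(y_l,U))+C4^{-L}\|\mu\|\le2\eta a+C4^{-L}\|\mu\|.
\]
Altogether, $cL'a\le C\|\mu\|_b+C\eta L'a$. For sufficiently small $\eta$, the
last term is absorbed into the left-hand side.
\end{proof}

Let $G_{n_0}(\mu)$ be the set of points $y$ such that
$\mu^-(B(y,2^{-n}))\le\eta\,\mu^+(B(y,2^{-n}))$ for all integers $n\ge n_0$.
Since $\mu^-\perp\mu^+$, the differentiation theorem for measures
\cite[Chapter~2]{Mattila} shows that these sets increase to a set of full
$\mu^+$-measure as $n_0\to\infty$.

\begin{proposition}[Heavy balls]\label{prop:heavy}
Let $\mu\in M_b(\T)$ be real, with $\|\mu^+\|=1$. For integers $s,n_0\ge1$ and
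$n\ge2n_0$,
\[
  \mu^+\bigl\{y\in G_{n_0}(\mu):\mu^+(B(y,2^{-n}))\ge2^{-s}\bigr\}
  \le C\|\mu\|_b\,\frac sn.
\]
\end{proposition}

\begin{proof}
Put $L=\lfloor n/(4s)\rfloor$. As $\|\mu\|_b\ge1$, we may assume that $L\ge2$.
The radii $\eps_i=2^{-n+iL}$, $0\le i\le2s$, do not exceed $2^{-n_0}$. If $y$
belongs to the set in question, the inequality
\[
  \mu^+(B(y,\eps_{i+1}))>2\mu^+(B(y,\eps_i))
\]
holds for fewer than $s$ indices $i<2s$, because the total mass is one. Thus
$y$ lies in at least $s$ of the $2s$ sets $F$ obtained from
Lemma~\ref{lem:isolated} with $\eps=\eps_i$. Markov's inequality bounds the
measure of such points by $2C\|\mu\|_b/L$.
\end{proof}

The next lemma shows that a ball around a sum of independent points is rarely
much heavier than the ball around any one summand.

\begin{lemma}[Balls around a sum]\label{lem:sum}
Let $Y$ and $Z$ be independent points of $\T$ with laws $\alpha$ and $\beta$.
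For $r,T>0$,
\[
  \mathbb P\bigl\{(\alpha*\beta)(B(Y+Z,r))>T\alpha(B(Y,r))\bigr\}\le2/T.
\]
\end{lemma}

\begin{proof}
For fixed $z$ and $w$, the ball $B(w-z,r)$ is the union of two arcs of length
at most $r$. On such an arc $I$ we have $\alpha(B(y,r))\ge\alpha(I)$. Hence
\[
  \mathbb E\,\frac{(\alpha*\beta)(B(Y+Z,r))}{\alpha(B(Y,r))}
  =\iint\left(\int_{B(w-z,r)}\frac{d\alpha(y)}{\alpha(B(y,r))}\right)
   d\beta(z)\,d(\alpha*\beta)(w)\le2.
\]
Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Each $|\mu_l|$ is dominated by the sum of the positive parts of
$\pm\operatorname{Re}\mu_l$ and $\pm\operatorname{Im}\mu_l$. It therefore
suffices to consider $\nu=\mu_1^+*\cdots*\mu_k^+$, where the $\mu_l\in M_b(\T)$
are real and $\|\mu_l^+\|=1$. Let $Y_1,\ldots,Y_k$ be independent, with laws
$\mu_l^+$, and let $Y$ be their sum.

Put $s_j=\lceil2^{j+1}\delta_{j+1}\rceil+2j$. By \eqref{eq:series},
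$\sum_j(s_j/2^j)^k<\infty$. For large $j$ we also have $0<\delta_{j+1}<1$, and
hence $2^{-s_j}\le4^{-j}h(r_{j+1})$. Fix $n_0$. By independence and
Proposition~\ref{prop:heavy}, for large $j$ the event
\[
  Y_l\in G_{n_0}(\mu_l)\quad\text{and}\quad
  \mu_l^+(B(Y_l,r_j))\ge2^{-s_j}\qquad\text{for all }l\le k
\]
has probability at most $(Cs_j/2^j)^k\prod_l\|\mu_l\|_b$. Apply the
Borel--Cantelli lemma and let $n_0\to\infty$. Almost surely, for each large $j$
there is an $l$ with $\mu_l^+(B(Y_l,r_j))<2^{-s_j}$. By Lemma~\ref{lem:sum} and
the Borel--Cantelli lemma, almost surely
\[
  \nu(B(Y,r_j))\le2^j\mu_l^+(B(Y_l,r_j))
\]
for all $l$ and all large $j$. It follows that the sets
\[
  X_p=\bigl\{x:\nu(B(x,r_j))\le2^{-j}h(r_{j+1})\text{ for all }j\ge p\bigr\}
\]
increase to a set of full $\nu$-measure.

An arc of length $r\le r_p$ which meets $X_p$ has $\nu$-measure at most
$2^{-p}h(r)$; to see this, choose $j\ge p$ with $r_{j+1}\le r\le r_j$.
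Therefore $\nu(Z\cap X_p)\le2^{-p}\Hh(Z)$ for every Borel set $Z$. Letting
$p\to\infty$ gives $\nu(Z)=0$ whenever $\Hh(Z)<\infty$, and the assertion
follows.
\end{proof}

\section{Construction of the extremal measure}\label{sec:construction}

We first construct Cantor measures for which Lemma~\ref{lem:isolated} is sharp.
Fix $A\ge1$ and integers $q_i$ with $2\le q_i\le2^{Ai}$. Put $Q_0=1$ and
$Q_i=q_1\cdots q_i$. To each binary word $v$ of length $|v|=i$ we shall assign
an interval $I_v$ of length $1/Q_i$, starting with $I_\varnothing=[0,1)$. If
$v^-$ is $v$ with its last letter removed, then $I_v$ will be one of the $q_i$
equal subintervals of $I_{v^-}$. Different words may receive the same interval.
Set
\[
  f_i=2^{-i}\sum_{|v|=i}Q_i\1_{I_v},\qquad
  d_i=f_i-f_{i-1}=2^{-i}\sum_{|v|=i}\xi_v,\qquad
  \xi_v=Q_i\1_{I_v}-Q_{i-1}\1_{I_{v^-}}.
\]
Since $|\widehat d_i(n)|\le C|n|/Q_{i-1}$, the probability densities $f_i$
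converge weak-$*$ to a probability measure $\mu_{\mathbf q}$. For each $i$, its
support lies in the union of the $2^i$ arcs $\overline{I_v}$ with $|v|=i$.

\begin{proposition}[Cantor blocks]\label{prop:cantor}
The intervals can be chosen so that those of level $i$ depend only on
$q_1,\ldots,q_i$, and the following estimates hold. If $Q_{p-1}\le N<Q_p$, then
\begin{equation}\label{eq:cantor}
  \|S_N\mu_{\mathbf q}\|_1\le C_A\sum_{l\ge1}2^{-|l-p|/3}\log q_l.
\end{equation}
For all $i\ge1$ and $n\ne0$,
\begin{equation}\label{eq:cantorcoeff}
  |\widehat d_i(n)|\le C2^{-i/2}(\log Q_i)^{1/2}\min\{1,Q_i/|n|\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the intervals of levels less than $i$ have been fixed. Choose
those of level $i$ independently and uniformly among the permitted positions.
Then the functions $\xi_v$ are independent and $\mathbb E\xi_v=0$. For $N\ge1$,
put
\[
  T=T_{N,i}=\begin{cases}S_N,&N<Q_i,\\S_N-\mathrm{Id},&N\ge Q_i,\end{cases}
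  \qquad
  w=w_{N,i}=\min\left\{\frac N{Q_{i-1}},\,1,\,\Bigl(\frac{Q_i}N\Bigr)^{1/2}\right\}.
\]
We shall find a realization such that
\begin{equation}\label{eq:level}
  \|T_{N,i}d_i\|_1\le C_A\,w_{N,i}\sum_{l\le i}2^{-(i-l)/2}\log q_l
  \qquad(N\ge1).
\end{equation}

Let $I_u^*$ be the set of points within distance $1/Q_{|u|}$ of $I_u$. For
every position of $I_v$,
\begin{equation}\label{eq:nearfar}
  \int_{I_{v^-}^*}|T\xi_v|\le Cw\log q_i,\qquad
  |T\xi_v(x)|\le\frac{Cw}{\dist(x,I_{v^-})}\quad(x\notin I_{v^-}^*).
\end{equation}
For $N<Q_{i-1}$, this follows from $\int\xi_v=0$, $\|\xi_v\|_1\le2$ and
$|D_N'(t)|\le CN\min\{N,1/|t|\}$. For $Q_{i-1}\le N<Q_i$, it follows from
$|D_N(t)|\le C\min\{N,1/|t|\}$. For $N\ge Q_i$, apply the classical bound
\begin{equation}\label{eq:gibbs}
  |S_N\1_I(x)-\1_I(x)|\le\frac C{1+N\dist(x,\partial I)}
\end{equation}
to $I_v$ and $I_{v^-}$. It gives the pointwise estimate directly, and it bounds
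the integral in \eqref{eq:nearfar} by
$C(Q_i/N)\log(q_iN/Q_i)\le Cw\log q_i$.

For a word $u$ of length $l$ with $1\le l<i$, let $g_u(x)=1/\dist(x,I_u)$ on
$I_{u^-}^*\setminus I_u^*$, and let $g_u=0$ elsewhere. Then
$\|g_u\|_1\le C\log q_l$. Write $v|l$ for the initial segment of $v$ of length
$l$. The sets $I_{v|l}^*$ decrease from $I_\varnothing^*=\T$, so outside
$I_{v^-}^*$ we have
\begin{equation}\label{eq:annuli}
  |T\xi_v|\le Cw\sum_{1\le l<i}g_{v|l}.
\end{equation}
At each point, the functions $\1_{\T\setminus I_{v^-}^*}T\xi_v$ are independent
and have mean zero. The expected modulus of their sum is therefore at most
\[
  Cw\Bigl(\sum_{|v|=i}\Bigl(\sum_{1\le l<i}g_{v|l}\Bigr)^2\Bigr)^{1/2}
  \le Cw\sum_{1\le l<i}2^{(i-l)/2}\sum_{|u|=l}g_u.
\]
Integrate, multiply by $2^{-i}$, and add the contribution of the sets
$I_{v^-}^*$ from \eqref{eq:nearfar}. This gives
\begin{equation}\label{eq:mean}
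  \mathbb E\|Td_i\|_1\le Cw\sum_{l\le i}2^{-(i-l)/2}\log q_l.
\end{equation}

We now use McDiarmid's inequality \cite{McDiarmid}: if changing any one of $m$
independent variables changes $X$ by at most $b$, then
$\mathbb P(X>\mathbb EX+t)\le\exp(-2t^2/(mb^2))$. By \eqref{eq:nearfar} and
\eqref{eq:annuli}, $\|T\xi_v\|_1\le Cw\log Q_i$. Thus we may take
$X=\|Td_i\|_1$, $m=2^i$ and $b=C2^{-i}w\log Q_i$. With probability at least
$3/4$, simultaneously for all $N\le Q_i^2$,
\[
  \|Td_i\|_1\le\mathbb E\|Td_i\|_1+Cw\,2^{-i/2}(\log Q_i)^{3/2}.
\]
The last term is at most $C_Aw$, since $\log Q_i\le Ai^2$. For $N>Q_i^2$,
\eqref{eq:gibbs} gives $\|Td_i\|_1\le C(Q_i/N)\log N\le Cw$ for every
realization. Hence \eqref{eq:level} holds with probability at least $3/4$.

Let $x_v$ be the left endpoint of $I_v$, and let $\phi=Q_i\1_{[0,1/Q_i)}$. Then
\[
  \widehat d_i(n)=\widehat\phi(n)\,2^{-i}\sum_{|v|=i}
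  \bigl(e(-nx_v)-\mathbb E\,e(-nx_v)\bigr).
\]
The sum has period $Q_i$ in $n$. Hoeffding's inequality \cite{Hoeffding} and a
union bound show that \eqref{eq:cantorcoeff} also holds with probability at
least $3/4$. For each finite sequence $q_1,\ldots,q_i$, fix one realization
with both properties.

Finally, let $Q_{p-1}\le N<Q_p$. Then
\[
  S_N\mu_{\mathbf q}=f_{p-1}+\sum_{i\ge1}T_{N,i}d_i,
  \qquad w_{N,i}\le2\cdot2^{-|i-p|/2}.
\]
Summing \eqref{eq:level} over $i$ proves \eqref{eq:cantor}.
\end{proof}

We next let the rate of branching vary. Let $J$ be a set of integers
$j\ge22$, and let $j^{-2}\le\theta_j\le1$ for $j\in J$. For $\omega\subset J$
and real $n\ge1$, define
\[
  \gamma_j(n)=\frac1{\theta_j}\min\left\{\frac n{2^j},\frac{2^j}n\right\}^{1/2},
  \qquad
  \Gamma_\omega(n)=\sup\bigl(\{1\}\cup\{\gamma_j(n):j\in\omega\}\bigr).
\]
Put $n_0=0$, $n_1=1$ and $n_{i+1}=n_i+\lceil\Gamma_\omega(n_i)\rceil$ for
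$i\ge1$, and take $q_i=2^{n_i-n_{i-1}}$. Since $j^22^{-j/2}\le5$, we have
$\lceil\Gamma_\omega(n)\rceil\le6\sqrt n$. By induction,
\begin{equation}\label{eq:growth}
  i\le n_i\le9i^2,\qquad n_{i+1}/n_i\le1+6/\sqrt i\qquad(i\ge1).
\end{equation}
Thus Proposition~\ref{prop:cantor} applies with $A=18$. Denote the resulting
measure by $\mu_\omega$.

\begin{lemma}[Schedules]\label{lem:schedule}
For all $\omega\subset J$ and $N\ge1$,
\begin{equation}\label{eq:schedule}
  \|S_N\mu_\omega\|_1\le C\,\Gamma_\omega(1+\log_2N).
\end{equation}
Moreover, there is an absolute constant $C_1\ge1$ with the following property.
For each $j\in J$, there is a union $Z_j$ of at most $2^{C_1\theta_j2^j}$
closed arcs of length at most $r_j$ which supports every $\mu_\omega$ with
$j\in\omega$.
\end{lemma}

\begin{proof}
The definition gives
$\Gamma_\omega(n')\le\max\{n'/n,n/n'\}^{1/2}\,\Gamma_\omega(n)$. Let
$Q_{p-1}\le N<Q_p$ and $n=1+\log_2N$. By \eqref{eq:growth}, $n\asymp n_p$, and
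both $n_l/n_p$ and $n_p/n_l$ are at most $C2^{|l-p|/3}$. Hence
\[
  \log q_l\le C\,\Gamma_\omega(n_l)\le C2^{|l-p|/6}\,\Gamma_\omega(n),
\]
and \eqref{eq:schedule} follows from \eqref{eq:cantor}.

Let $j\in\omega$, and let $i_j$ be the first index with $n_{i_j}\ge2^j$. For
$1\le i<i_j$,
\[
  \sqrt{n_{i+1}}-\sqrt{n_i}\ge\frac{c\,\gamma_j(n_i)}{\sqrt{n_i}}
  =\frac{c\,2^{-j/2}}{\theta_j}.
\]
Summing over $i\le i_j-2$ gives $i_j\le2+C\theta_j2^j$. The intervals of level
$i_j$ have length at most $r_j$, and they are determined by the values of
$\Gamma_\omega$ on $[1,2^j]$. On this range,
$\gamma_l\le l^22^{-l/4}\le1$ for $l>2j\ge44$. These intervals therefore depend
only on $\omega\cap[1,2j]$. Let $Z_j$ be the union of their closures over all
$\omega$ containing $j$. It consists of at most $2^{2j+2+C\theta_j2^j}$ arcs,
and $2j+2\le C\theta_j2^j$ because $\theta_j\ge j^{-2}$.
\end{proof}

By \eqref{eq:schedule}, we can afford to put $j$ into $\omega$ with probability
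$\theta_j$. We arrange these choices so that any $k$ schedules have an index in
common.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We may assume that $\Ik(h)=\infty$ for some $k$. Let $(k_b)_{b\ge1}$ be a
sequence of such orders in which each of them occurs infinitely often. We
choose finite sets $J_1,J_2,\ldots$ of integers $j\ge22$, each lying to the
right of the preceding ones.

At step $b$, put $k=k_b$. For $j$ with $\delta_j>0$, let $\sigma_j$ be the
largest integer power of two not exceeding $\delta_j/(2C_1k^2)$. By
\eqref{eq:series}, $\sum\sigma_j^k=\infty$. The series still diverges after we
discard the indices with $k\sigma_j<j^{-2}$, and the remaining indices satisfy
$\delta_j\ge j^{-2}$. We can therefore choose $J_b$ among them so that
\begin{equation}\label{eq:blocks}
  \sum_{j\in J_b}\sigma_j^k\ge1,\qquad
  k\sum_{j\in J_b}2^{-\delta_j2^{j-1}}\le\frac1b.
\end{equation}
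Put $\theta_j=k\sigma_j$ for $j\in J_b$.

The cube $[0,1)^k$ can be covered by half-open dyadic cubes, using at most one
cube of side $\sigma_j$ for each $j\in J_b$. Indeed, place them without overlap
in order of decreasing side. The uncovered part is always a union of dyadic
cubes of the current size, and by \eqref{eq:blocks} it is eventually empty.
Let $\Omega_j\subset[0,1)$ be the union of the $k$ coordinate projections of
the $j$th cube, with $\Omega_j=\varnothing$ if that cube is not used. Then
$|\Omega_j|\le\theta_j$, and
\begin{equation}\label{eq:cover}
  \text{any $k_b$ points of $[0,1)$ lie in a common set $\Omega_j$ with
  $j\in J_b$.}
\end{equation}

Apply Lemma~\ref{lem:schedule} with $J=\bigcup_bJ_b$, and define
\[
  \omega(t)=\{j\in J:t\in\Omega_j\},\qquad
  \mu=\int_0^1\mu_{\omega(t)}\,dt.
\]
The integrand is weak-$*$ measurable, since each $f_i$ depends on only finitely
many coordinates of $\omega$. For $N\ge1$ and $n=1+\log_2N$,
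\eqref{eq:schedule} gives
\[
  \|S_N\mu\|_1\le C+C\sum_{j\in J}|\Omega_j|\gamma_j(n)
  \le C+C\sum_{j\ge1}\min\left\{\frac n{2^j},\frac{2^j}n\right\}^{1/2}\le C.
\]
Thus $\|\mu\|_b\le C$.

Fix $b$ and put $k=k_b$. The measure $\mu_{\omega(t)}$ is supported on the
closed set $\bigcap_{j\in\omega(t)\cap J_b}Z_j$. Only finitely many such sets
occur, so their union contains the support $E$ of $\mu$. By \eqref{eq:cover},
any $k$ points of $E$ therefore lie in a common set $Z_j$ with $j\in J_b$.
For fixed signs, it follows that
\[
  \pm E\pm\cdots\pm E\subset\bigcup_{j\in J_b}(\pm Z_j\pm\cdots\pm Z_j).
\]
The $j$th set on the right is covered by at most
$k\,2^{kC_1\theta_j2^j}\le k\,2^{\delta_j2^{j-1}}$ arcs of length $r_j$. Since
$h(r_j)\le2^{-\delta_j2^j}$, the sum of $h$ over the whole cover is at most
$1/b$, by \eqref{eq:blocks}. Let $b\to\infty$ through the indices with
$k_b=k$. The lengths of the arcs tend to zero, and the assertion follows.
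\end{proof}

\section{Decay of the Fourier coefficients}\label{sec:coeff}

We split each Fourier coefficient according to the size of a maximal function
of $\mu$. The region where this function is large is controlled by the partial
sums, and the remaining region by orthogonality.

Write $\|\phi\|_*=|\int\phi|+\|\phi\|_{\mathrm{BMO}}$. We use two classical
facts. The first is Fefferman's inequality
$|\int\phi G|\le C\|\phi\|_*\|G\|_1$, valid for trigonometric polynomials $G$
whose frequencies are all nonnegative or all nonpositive
\cite[Chapter~VI]{Garnett}. The second is the theorem of Coifman and Rochberg
\cite{CoifmanRochberg}: if the Hardy--Littlewood maximal function
$\mathcal Mf$ is positive and finite almost everywhere, then
$\|\log\mathcal Mf\|_{\mathrm{BMO}}\le C$.

\begin{lemma}[Localization]\label{lem:BMO}
For $\mu\in M_b(\T)$, $N\ge1$ and a Lipschitz function $\phi$,
\[
  |\widehat{\phi\mu}(N)|\le C\|\mu\|_b
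  \bigl(\|\phi\|_*+\|\phi'\|_\infty/N\bigr).
\]
\end{lemma}

\begin{proof}
Let $V$ be a Jackson kernel, that is, an even nonnegative polynomial of degree
at most $N$ with $\int V=1$ and $\int|x|V(x)\,dx\le C/N$. Replacing $\phi$ by
$V*\phi$ changes the coefficient by at most $C\|\mu\|\|\phi'\|_\infty/N$. The
new coefficient is $\int\phi G$, where $G=V*(e(-N\cdot)\mu)$. The part of $G$
with nonpositive frequencies is $V*(e(-N\cdot)S_N\mu)$. This part and its
complement both have $L^1$ norm at most $2\|\mu\|_b$. Apply Fefferman's
inequality to each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
We may assume that $\mu$ is real and $\|\mu\|_b=1$. Let $P_t$ be the
periodization of $t/(\pi(x^2+t^2))$, so that
\[
  \widehat P_t(n)=\exp(-2\pi|n|t),\qquad
  |\partial_xP_t|\le P_t/t,\qquad\int_\T|x||\partial_xP_t|\le1.
\]
Put $u(\cdot,t)=P_t*|\mu|$ and $v(\cdot,t)=P_t*\mu$. For $j\ge0$, let
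\[
  u_j^*(x)=1+\sup_{t\ge2^{-j}}u(x,t).
\]
This is the radial maximal function of the positive function
$f=1+u(\cdot,2^{-j})$, so $u_j^*\asymp\mathcal Mf$. Since $\|f\|_1\le2$, the
weak type inequality for $\mathcal M$ and the Coifman--Rochberg theorem give
$\|\log u_j^*\|_*\le C$. Also, $\log u_j^*$ has Lipschitz constant at most $2^j$.

Fix $K\ge1$, and set
\[
  \phi_j=\min\{1,K^{-1}\log u_j^*\},\qquad\chi_j=1-\phi_j.
\]
Let $2^j\le N<2^{j+1}$ and $2^{-j}\le t\le2^{1-j}$. Lemma~\ref{lem:BMO} gives
$|\widehat{\phi_j\mu}(N)|\le C/K$. The kernel $\psi_t=t\,\partial_xP_t$
satisfies $|\widehat\psi_t(N)|\ge c$, and
\[
  \|\psi_t*(\chi_j\mu)-\chi_j\,(\psi_t*\mu)\|_1
  \le\|\chi_j'\|_\infty\int_\T|x||\psi_t(x)|\,dx\le2/K.
\]
Consequently, with an absolute constant $C_2\ge1$,
\[
  |\widehat\mu(N)|\le\frac{C_2}K
  +C\left|\int_\T\chi_j(x)\,t\,\partial_xv(x,t)\,e(-Nx)\,dx\right|.
\]
If $\chi_j(x)\ne0$, then $1+u(x,t)<\exp K$. Apply Bessel's inequality in $N$,
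integrate against $dt/t$, and sum over $j$. We obtain
\begin{equation}\label{eq:area}
  \sum_{N\ge1}\Bigl(|\widehat\mu(N)|-\frac{C_2}K\Bigr)_+^2
  \le C\exp(2K)\int_0^\infty\!\!\int_\T\frac{t|\partial_xv|^2}{(1+u)^2}\,dx\,dt.
\end{equation}

To bound the last integral, let $w(\cdot,t)=P_t*\mu^\pm$, with either sign, and
put $a(t)=\int_\T\log(1+w)\,dx$. Jensen's inequality gives $0\le a\le\log2$.
Since $w$ is harmonic,
\[
  -a''(t)=\int_\T\frac{|\nabla w|^2}{(1+w)^2}\,dx.
\]
Thus $a$ is bounded and concave, and
$\int_0^\infty t|a''|=\int_0^\infty a'\le\log2$. As $0\le w\le u$, the double
integral in \eqref{eq:area} is at most $4\log2$.

It follows that at most $CK^2\exp(2K)$ integers $n$ satisfy
$|\widehat\mu(n)|\ge2C_2/K$. For large $n$, the choice $K=\frac14\log n$ gives
the required bound on $c_n^*$. For the remaining $n$, use $c_n^*\le1$.

Sharpness follows from a form of the classical example
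$\sum\cos(2\pi nx)/\log n$. Let $f=\sum_{j\ge1}2^{-j}F_{m_j}$, where
$m_j=2^{2^j}$. This is a probability density with
$\widehat f(n)\ge c/\log(|n|+2)$, and
\[
  \|S_Nf\|_1\le1+\|D_N\|_1\sum_{m_j>N}2^{-j}\le C.\qedhere
\]
\end{proof}

\section{Positive partial sums}\label{sec:positive}

To obtain positivity, we must bound each incomplete frequency block pointwise
by the product of the preceding factors. We begin with a choice of signs which
gives cancellation on all intervals, relative to prescribed weights.

\begin{lemma}[Choice of signs]\label{lem:signs}
Let $w_s(m)\ge0$ for $s\in\Z$ and $0\le m<M$. There are signs $\epsilon_m$ such
that
\[
  \sup_{\theta\in\T}\Bigl|\sum_{m\in W}\epsilon_mw_s(m)e(m\theta)\Bigr|
  \le C(1+|s|)^{1/2}|W|^{4/5}\max_{m\in W}w_s(m)
\]
for all $s$ and all integer intervals $W\subset[0,M)$.
\end{lemma}

\begin{proof}
Extend the weights by zero, and denote the left-hand side by $\Sigma_s(W)$.
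Let $\ell_0$ be a large absolute integer, and put $\ell_{i+1}=\ell_i^2$.
A \emph{block} of level $i$ is an interval $[n\ell_i,(n+1)\ell_i)$ with
$n\in\Z$. A \emph{run} of level $i$ is a union of consecutive blocks of level
$i$ inside one block of level $i+1$. Put
\[
  b_s(W)=\ell_0^{1/3}(1+|s|)^{1/2}\max_{m\in W}w_s(m).
\]
We arrange inductively that
\begin{equation}\label{eq:signblock}
  \Sigma_s(W)\le\ell_i^{2/3}b_s(W)\qquad\text{for all blocks $W$ of level $i$.}
\end{equation}
For $i=0$ this holds with any signs.

Assume \eqref{eq:signblock}, and fix a block of level $i+1$. Multiply the signs
on each of its sub-blocks of level $i$ by an independent random sign. For some
outcome, every run $W$ of $p$ of these sub-blocks satisfies
\begin{equation}\label{eq:signrun}
  \Sigma_s(W)\le C(p\log\ell_i)^{1/2}\ell_i^{2/3}b_s(W)\qquad(s\in\Z),
\end{equation}
with $C$ independent of $\ell_0$. For $|s|\ge\ell_{i+1}$, this follows from the
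triangle inequality. For the other $s$, Bernstein's inequality reduces the
supremum, at the cost of a factor two, to $8\ell_{i+1}$ equally spaced points
$\theta$. There are then at most $C\ell_{i+1}^3$ triples $(W,s,\theta)$, and
Hoeffding's inequality with a union bound proves \eqref{eq:signrun}.

If $\ell_0$ is large enough, the case $p=\ell_i$ gives \eqref{eq:signblock} at
level $i+1$. Later steps multiply all signs in a run by the same number, so
they preserve \eqref{eq:signrun}. We stop when $\ell_i>M$.

Decompose an arbitrary interval $W$ into the maximal blocks contained in it and
fewer than $2\ell_0$ remaining points. The maximal blocks of a given level $i$
form at most two runs, and they occur only when $\ell_i\le|W|$. By
\eqref{eq:signrun},
\[
  \Sigma_s(W)\le C|W|^{2/3}\log^{3/2}(2+|W|)\,b_s(W),
\]
which implies the assertion.
\end{proof}

For an integer interval $I$, write $\Pi_IG=\sum_{n\in I}\widehat G(n)e(n\cdot)$.

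\begin{lemma}[Weighted flat polynomials]\label{lem:flat}
Let $R>0$ be a trigonometric polynomial of degree at most $M$ such that
\begin{equation}\label{eq:slow}
  R(y)\le(2+M|x-y|)^{1/10}R(x)\qquad(x,y\in\T).
\end{equation}
There is a real polynomial $Y$ of degree less than $M$ such that $|Y|\le1$,
$|Y(m/M)|=1$ for all $m\in\Z$, and
\[
  |\Pi_I(RY)(x)|\le C_3R(x)
\]
for all $x$ and $I$. The constant $C_3$ is absolute.
\end{lemma}

\begin{proof}
Let $\kappa=F_{M-1}/M$. Its translates by the points $m/M$ are nonnegative and
sum to one. Also, $\kappa(0)=1$ and $\kappa(t)\le C(1+M|t|)^{-2}$. Put
\[
  y_{m,s}=\frac mM+\frac s{4M},\qquad w_s(m)=R(y_{m,s}),\qquad
  Y(x)=\sum_{m=0}^{M-1}\epsilon_m\kappa(x-m/M),
\]
with the signs from Lemma~\ref{lem:signs}. Only the bound on $\Pi_I(RY)$
requires proof.

The degree of $RY$ is less than $2M$, so we may assume that
$I=[n_1,n_2]\subset(-2M,2M)$. The coefficients of $RY$ can be computed from its
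values at the $4M$ multiples of $1/(4M)$. This gives
\begin{equation}\label{eq:sampling}
  \Pi_I(RY)(x)=\sum_{-2M<s\le2M}\kappa\Bigl(\frac s{4M}\Bigr)\,
  \frac1{4M}\sum_{m=0}^{M-1}\epsilon_mw_s(m)D_I(x-y_{m,s}),
\end{equation}
where
\[
  D_I(t)=\sum_{n\in I}e(nt)=\frac{e((n_2+1)t)-e(n_1t)}{e(t)-1}.
\]

Fix $s$, and consider the inner sum together with its factor $1/(4M)$. The at
most three points $y_{m,s}$ within distance $1/M$ of $x$ contribute at most
$CR(x)$. Enumerate the other points on one side of $x$ as $z_1,z_2,\ldots$, by
increasing distance, so that $|x-z_p|\asymp p/M$. The numbers
\[
  \beta_p=\frac1{4M(e(x-z_p)-1)}
\]
satisfy $|\beta_p|\le C/p$ and $|\beta_p-\beta_{p+1}|\le C/p^2$. The indices
$m$ of $z_1,\ldots,z_p$ form at most two intervals. By Lemma~\ref{lem:signs}
and \eqref{eq:slow}, the sum of $\epsilon_mw_s(m)e(-ny_{m,s})$ over these
indices has modulus at most
\[
  C(1+|s|)^{1/2}p^{9/10}R(x)
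\]
for every $n$. Sum by parts with $n=n_1$ and $n=n_2+1$, on both sides of $x$.
This bounds the normalized inner sum by $C(1+|s|)^{1/2}R(x)$. Since
$\kappa(s/(4M))\le C(1+|s|)^{-2}$ in the range of \eqref{eq:sampling}, summation
over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $M_i=8^i$, and let $0<a\le1/2$ be a small absolute constant. We construct
\[
  R_0=1,\qquad R_i=R_{i-1}(1+aX_i),\qquad X_i(x)=Y_i(x)\cos(8\pi M_ix),
\]
where $Y_i$ is real, $|Y_i|\le1$ and $\deg Y_i<M_i$. By induction,
$\deg R_{i-1}\le M_i$, and the frequencies of $R_i-R_{i-1}$ satisfy
$2M_i<|n|<6M_i$. The $R_i$ are therefore positive probability densities. They
converge weak-$*$ to a probability measure $\mu$, and
$\widehat\mu(n)=\widehat R_i(n)$ for $|n|\le2M_{i+1}$.

Bernstein's inequality gives $|X_l'|\le10\pi M_l$. Hence
\[
  |\log R_{i-1}(y)-\log R_{i-1}(x)|
  \le2a\sum_{l<i}\min\{2,10\pi M_l|x-y|\}\le Ca\log(2+M_i|x-y|).
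\]
Fix $a$ so that $Ca\le1/10$ here and $C_3a\le1/2$. Then $R_{i-1}$ satisfies
\eqref{eq:slow} with $M=M_i$, and we take $Y_i$ from Lemma~\ref{lem:flat}.
Replacing $Y_i$ by $-Y_i$ if necessary, we also require that
\begin{equation}\label{eq:flip}
  \int\sqrt{R_{i-1}}\,X_i\le0.
\end{equation}

For $N\le2M_1$ we have $S_N\mu=1$. For $2M_i\le N\le2M_{i+1}$ and
$I=(-\infty,N-4M_i]$,
\[
  S_N\mu(x)=R_{i-1}(x)+a\operatorname{Re}
  \bigl(e(4M_ix)\,\Pi_I(R_{i-1}Y_i)(x)\bigr)\ge\tfrac12R_{i-1}(x)>0.
\]

It remains to estimate the dimension. We have $|X_i(m/M_i)|=1$, so
$|X_i|\ge1/2$ within distance $1/(64M_i)$ of each point $m/M_i$. Together with
\eqref{eq:slow}, this gives $\int\sqrt{R_{i-1}}\,X_i^2\ge c\int\sqrt{R_{i-1}}$.
Now use \eqref{eq:flip} and the inequality $\sqrt{1+t}\le1+t/2-t^2/16$, valid
for $|t|\le1/2$. We obtain $\int\sqrt{R_i}\le(1-ca^2)\int\sqrt{R_{i-1}}$. Thus,
for some $\tau\in(0,1/2)$,
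\[
  \int\sqrt{R_i}\le8^{-2\tau i}\qquad(i\ge0).
\]

Divide $\T$ into $M=M_{i+1}$ equal arcs $\Delta$, with centres $x_\Delta$. By
\eqref{eq:slow},
\[
  \mu(\Delta)\le\frac CM(F_{M-1}*\mu)(x_\Delta)
  =\frac CM(F_{M-1}*R_i)(x_\Delta)\le\frac CMR_i(x_\Delta).
\]
Let $H_i$ be the union of the arcs with $R_i(x_\Delta)>8^{2\tau i}$. Since
$\int R_i=1$, there are at most $C8^{(1-2\tau)i}$ of them. Moreover,
\[
  \mu(\T\setminus H_i)\le C8^{\tau i}\int\sqrt{R_i}\le C8^{-\tau i}.
\]
By the Borel--Cantelli lemma, $\mu$ is carried by
$\bigcup_p\bigcap_{i\ge p}H_i$. Each of these intersections has upper box
dimension at most $1-2\tau$, so their union has packing dimension less than one.
\end{proof}

\begin{remark}[A lower bound for the dimension]\label{rem:Frostman}
The dimension in Theorem~\ref{thm:positive} cannot be arbitrarily small;
compare Belov's coefficient estimates \cite{Belov1987}. Let $\mu$ be a
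probability measure with nonnegative partial sums, and put
$m(r)=\sup_y\mu(B(y,r))$. Then $\Lambda_\eps$ is a Poisson integral of $\mu$,
hence an average of translates of $\mu$. Integrating \eqref{eq:basic} over
$\eps\le u\le2^{L-1}\eps$ gives $m(\eps)\le Cm(2^L\eps)/L$ for $L\ge2$ and
$2^L\eps\le1/2$. Fixing $L\ge2C$ and iterating, we obtain $m(r)\le Cr^c$ with
absolute constants. We do not know the infimum of the possible dimensions.
\end{remark}

\section{Algebraic and spectral consequences}\label{sec:consequences}

We conclude with the two corollaries and their meaning for the measure algebra.

\begin{proof}[Proof of Corollary~\ref{cor:group}]
If a Borel subgroup $H$ carries a nonzero $\mu\in M_b(\T)$, then
$|\mu|^{*k}(H)>0$ for every $k$. When $\Hh(H)=0$, Theorem~\ref{thm:main}(i)
therefore forces $\Ik(h)=\infty$ for every $k$. Conversely, suppose that all
these integrals diverge. The group generated by the set $E$ in
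Theorem~\ref{thm:main}(ii) is then a countable union of compact $\Hh$-null sets.

For the last assertion, take $h(r)=r^{1/\log\log\log(1/r)}$ for small $r$. Then
$\delta_j\asymp1/\log j$ for large $j$, so all the integrals diverge. Every
$\Hh$-null set has Hausdorff dimension zero, because $r^\alpha=o(h(r))$ for each
$\alpha>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Apply Proposition~\ref{prop:cantor} with $q_i=q=3\cdot2^{k-1}$ for all $i$, and
call the resulting measure $\mu$. By \eqref{eq:cantor}, $\mu\in M_b(\T)$. The
support of $\mu^{*k}$ has Lebesgue measure at most $k(2^k/q)^i$ for every $i$,
so $\mu^{*k}$ is singular. By \eqref{eq:cantorcoeff},
\[
  \|\widehat d_i\|_{\ell^{2k+2}}\le C_k\sqrt i\;2^{-i/2}q^{i/(2k+2)}.
\]
This is summable in $i$ because $q<2^{k+1}$. Hence
$\widehat\mu\in\ell^{2k+2}(\Z)$, which means that $\mu^{*(k+1)}\in L^2(\T)$.
\end{proof}

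\begin{remark}[The radical of $L^1$]
Let $\mu\in M_b(\T)$ be a probability measure carried by a subgroup of
dimension zero. All its powers are singular probability measures, so its image
in $M(\T)/L^1(\T)$ has spectral radius one. This recovers Ohrysko's theorem
that $M_b(\T)$ is not contained in the radical of $L^1(\T)$. Zafran
\cite[Theorem~3.6]{Zafran} proved that a nonzero Rajchman measure all of whose
powers are singular has non-natural spectrum, and this applies to $\mu$ as
well. We make no claim that the powers of this measure are mutually singular.
\end{remark}

\end{document}
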